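\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cox}{\mathrm{Cox}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\mathrm{ord}}
\def\A{\mathbb A}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\G{\mathbb G}
\def\P{\mathbb P}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\whP{\widehat P}
\def\whE{\widehat E}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Hilbert schemes of homogeneous ideals]
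{Hilbert schemes of homogeneous ideals in two variables are log Fano}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $0$, we prove that the Hilbert scheme of homogeneous ideals of $k[x,y]$ with any given Hilbert function is log Fano, hence a Mori dream space. This remains true if $x$ and $y$ have degrees $1$ and $b$. For all other pairs of coprime positive degrees, we construct such a Hilbert scheme that is not a Mori dream space. For the Hilbert function of a complete intersection of two distinct degrees, we give generators of the Cox ring over any field. These results extend a theorem of Benoist and answer a question of his.
\end{abstract}

\maketitle

\section{Introduction}

The varieties parameterizing graded ideals of $k[x,y]$ with a fixed Hilbert function go back to Iarrobino \cite{Iarrobino}. They arise as fixed loci of $\G_m$-actions on Hilbert schemes of points in the plane, and their cell decompositions and Chow rings have been much studied (see \cite{KW,IY,Evain}). Their birational geometry was recently taken up by Benoist \cite{Benoist}, in the case of complete intersections.

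In this article, we determine the gradings of $k[x,y]$ by positive weights for which all these varieties are Mori dream spaces.

\subsection{Pairs of polynomials}

Let $V_l$ be the space of binary forms of degree $l$ over a field $k$. For $1\leq d<e$, let $P_{d,e}$ be the projective bundle over $P_d:=\P(V_d)$ parameterizing pairs $[F,G]$, where $F\in V_d$ and $G\in V_e/FV_{e-d}$ are nonzero and taken up to scalars. The main theorem of \cite{Benoist} asserts that $P_{d,e}$ is a Mori dream space, and describes its minimal model program.

The proof goes through an iterated blow-up $\whP_{d,e}$ of $P_{d,e}$. This blow-up is the Hilbert scheme of homogeneous ideals having the Hilbert function of a complete intersection of degrees $d$ and $e$ \cite[Theorem 4.11]{Benoist}. Whether $\whP_{d,e}$ is itself a Mori dream space is left open in \cite[Remarks 5.12 (ii)]{Benoist}.

\subsection{Arbitrary Hilbert functions and weights}

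Fix coprime integers $a,b\geq1$ and grade $S:=k[x,y]$ by $\deg x=a$ and $\deg y=b$. Let $\Hilb^h_{a,b}$ be the scheme of homogeneous ideals $I\subset S$ with $\dim I_m=h(m)$ for all $m$. Our main result is the following.

\begin{thm}[Theorems \ref{thFano} and \ref{thwild}]
\label{thmain}
If $k$ is algebraically closed of characteristic~$0$, the following assertions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item All the nonempty $\Hilb^h_{a,b}$ are log Fano.
\item All the nonempty $\Hilb^h_{a,b}$ are Mori dream spaces.
\item One of $a$ and $b$ is equal to $1$.
\end{enumerate}
\end{thm}

Already for $a=b=1$, this covers ideals with any number of generators, of any degrees. It shows in particular that $\whP_{d,e}$ and $P_{d,e}$ are log Fano (see \S\ref{parpairs}).

\subsection{Cox rings and invariants}

In the setting of \cite{Benoist}, we obtain more, over any field. Let $\cS_0$ be the span of the coefficients of $F$. For $1\leq i\leq d$, let $\cS_i\subset\cO(V_d\times V_e)$ be the span of the maximal minors of the Sylvester map
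\begin{equation}
\label{Sylvester}
V_{e-d+i-1}\oplus V_{i-1}\to V_{e+i-1},\qquad (I,J)\mapsto IF+JG.
\end{equation}

\begin{thm}[Theorem \ref{thgen} and Corollary \ref{corCox}]
\label{thintroCox}
Let $k$ be any field.
\begin{enumerate}[label=(\roman*)]
\item The algebra of polynomials in $(F,G)\in V_d\times V_e$ that are invariant under the substitutions $G\mapsto G+HF$ is generated by $\cS_0,\dots,\cS_d$.
\item For $d\geq2$, the Cox ring of $\whP_{d,e}$ is generated by $\cS_0,\dots,\cS_{d-1}$ and by the equations of the $d-1$ exceptional divisors. In particular, $\whP_{d,e}$ is a Mori dream space.
\end{enumerate}
\end{thm}

The algebra in (i) was shown to be finitely generated in \cite[Theorem 1.4]{Benoist}, without generators being exhibited. Theorem \ref{thmain} yields finite generation for any number of forms.

\begin{thm}[Theorem \ref{thinv}]
Let $k$ be algebraically closed of characteristic $0$. For $1\leq d_1<\dots<d_c$, the polynomials on $\prod_iV_{d_i}$ that are invariant under all substitutions $F_i\mapsto F_i+\sum_{j<i}H_{ij}F_j$ form a finitely generated algebra.
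\end{thm}

\subsection{The proofs, and related work}

When $a=1$, the scheme $\Hilb^h_{a,b}$ is dominated by a variety of Hessenberg type. In Section \ref{secFano}, we equip the latter with a log canonical anticanonical divisor, and we perturb it into a klt one. Log canonicity comes from a squarefree initial term, a device due to Knutson \cite{Knutson}. For regular semisimple operators, the weak Fano Hessenberg varieties are classified in \cite{AFZ}, and anticanonical boundaries on resolutions of Lusztig varieties are studied in \cite{BHL}. We do not use these results. Our main step is Proposition \ref{propsplit}, which supplies the functions needed for the perturbation.

When $a,b\geq2$, we show in Section \ref{secwild} that a torus bundle over an open subset of some $\Hilb^h_{a,b}$ retracts onto a variety whose ring of functions is not finitely generated. This variety is a rank $4$ variant of Speyer's upper cluster algebra \cite{Speyer}, and Lemma \ref{lemZ} follows his argument. The configurations that relate it to Hilbert schemes were suggested by the cluster structures on Bott--Samelson cells \cite{SW}.

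Theorem \ref{thintroCox} is proved in Section \ref{secCox} by a leading term argument, modeled on the filtration of Coulomb branches in \cite[\S6]{BFN}. It does not use the rest of the paper.

\subsection{What remains open}

Our counterexamples exist in all characteristics. On the other hand, we do not know whether all the $\Hilb^h_{1,b}$ are Mori dream spaces in positive characteristic. We also do not address the questions of \cite[\S1.6]{Benoist} on polynomials in three or more variables.

\section{Generalities and notation}

\subsection{Conventions}

The field $k$ is algebraically closed, except in Section \ref{secCox}. The scheme $\Hilb^h_{a,b}$ is projective \cite[Corollary 1.2]{HS}. If nonempty, it is smooth and irreducible (\cite{Evain}, \cite[Theorem 1.1]{MS}).

A normal projective variety $X$ is \emph{log Fano} if $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$. In characteristic $0$, we use three facts. If $(X,\Delta)$ is klt with $\Delta$ big and $K_X+\Delta\sim_\Q0$, then $X$ is log Fano, by Kodaira's lemma. A normal projective image of a log Fano variety is log Fano \cite[Corollary 5.2]{FG}. A smooth log Fano variety is a Mori dream space \cite[Corollary 1.3.2]{BCHM}.

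\subsection{Open subsets of Mori dream spaces}

A smooth projective variety with finitely generated free Picard group is a Mori dream space if and only if its Cox ring is finitely generated \cite[Proposition 2.9]{HK}.

\begin{lem}
\label{lemopen}
Let $T$ be a $\G_m^r$-torsor over an open subset $X'$ of a smooth Mori dream space $X$. Then the $k$-algebra $\cO(T)$ is finitely generated.
\end{lem}

\begin{proof}
Extend the line bundles defining $T$ to line bundles $L_1,\dots,L_r$ on $X$. Let $L_{r+1},\dots,L_s$ be associated with the divisorial components of $X\setminus X'$. The algebra $\bigoplus_{\mu\in\Z^s}H^0(X,\bigotimes_iL_i^{\mu_i})$ is finitely generated because $\Cox(X)$ is (see \cite[\S1.1.2]{ADHL}), and it surjects onto $\cO(T)$.
\end{proof}

\section{The case where one weight is \texorpdfstring{$1$}{1}}
\label{secFano}

In this section, the field $k$ has characteristic $0$. We prove the following theorem.

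\begin{thm}
\label{thFano}
Every nonempty $\Hilb^h_{1,b}$ is log Fano.
\end{thm}

\subsection{The variety \texorpdfstring{$X_\eta$}{Xeta}}

Fix $N\geq1$ and a nondecreasing function $\eta$ from $\{1,\dots,N\}$ to $\{1,\dots,N+1\}$ with $\eta(j)>j$. Set $\eta(0):=0$. Let $X_\eta$ be the projective variety of complete flags $W_\bullet$ such that
$$W_N=k[z]_{<N},\qquad W_{N+1}=k[z]_{\leq N},\qquad zW_j\subset W_{\eta(j)}\ \text{ for }1\leq j\leq N.$$

The group of automorphisms of $W_{N+1}$ preserving $W_N$, modulo scalars, has dimension $N(N+1)$ and acts on $\Hom(W_N,W_{N+1})$. If $\phi$ commutes with multiplication by $z$, then $\phi(z^i)=z^i\phi(1)$ for $i\leq N$, so $\phi$ is a scalar. The orbit of multiplication by $z$ is therefore open, and isomorphic to the group. In particular, it is affine.

Let $M$ be the space of $(N+1)\times N$ matrices $A$ with $A_{ij}=0$ for $i>\eta(j)$. Let $M^\circ\subset M$ be its intersection with this orbit, written in the monomial basis. It is a nonempty affine open subset of $M$. Writing multiplication by $z$ in the bases adapted to $W_\bullet$ makes $M^\circ$ a torsor over $X_\eta$, under the group $B$ of invertible upper triangular matrices of size $N+1$ modulo scalars. Hence $X_\eta$ is smooth and irreducible.

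Fix $r\geq1$ and a maximal interval $J=\{p+1,\dots,p'\}$ of the set $\{j\mid\eta(j)\geq j+r\}$. As $\eta(p)\leq p+r$ and $\eta(p')=p'+r$, multiplication by $z$ induces a map $W_{p'}/W_p\to W_{p'+r}/W_{p+r}$. Its determinant is the minor $\delta_{r,J}:=\det(A_{i+r,j})_{i,j\in J}$. Let $\delta$ be the product of all the $\delta_{r,J}$. It is a $B$-semi-invariant, so it defines a divisor $D$ on $X_\eta$.

\begin{lem}
\label{lemlc}
The pairs $(M,\{\delta=0\})$ and $(X_\eta,D)$ are log canonical, and one has $K_{X_\eta}+D\sim0$.
\end{lem}

\begin{proof}
Give $A_{ij}$ weight $ij$. The unique term of highest weight of $\delta_{r,J}$ is its diagonal term. That of $\delta$ is therefore the squarefree monomial $\prod_{j<i\leq\eta(j)}A_{ij}$. By semicontinuity of log canonical thresholds \cite[\S9.5.D]{Laz}, the first pair is log canonical at the origin, hence everywhere since $\delta$ is homogeneous. So is the second pair, as $M^\circ\to X_\eta$ is smooth and surjective.

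Let $L_i\in\Pic(X_\eta)$ be the class of $W_i/W_{i-1}$. The above monomial shows that $D\sim\sum_{j<i\leq\eta(j)}(L_i-L_j)$. The weights of $M$ and of the Lie algebra of $B$ give
$$-K_{X_\eta}\sim\sum_{j\leq N,\ i\leq\eta(j)}(L_i-L_j)-\sum_{i<j\leq N+1}(L_i-L_j)\sim D-\sum_{i\leq N}(L_i-L_{N+1}).$$
The last sum vanishes because $W_N$ and $W_{N+1}$ are trivial bundles.
\end{proof}

\subsection{Splitting the flag}

Grade the ring $O:=\cO(M)[1/\delta]$ by $\deg A_{ij}=-i$. Let $\Sigma$ be the multiplicative set of $B$-invariant elements of $1+O_{>0}$. We view them as functions on $X_\eta\setminus D$.

\begin{prop}
\label{propsplit}
There exists $R\in\Sigma$ such that the open subset $\{R\neq0\}$ of $X_\eta\setminus D$ is affine.
\end{prop}

\begin{proof}
We work on $M$, so that $W_\bullet$ is the standard flag and $A:W_N\to W_{N+1}$ is the universal matrix. We construct, by induction on $0\leq q\leq N$, retractions $\rho_q:W_{q+1}\to W_q$ that have entries in $\Sigma^{-1}O_{\geq0}$ and depend $B$-equivariantly on $A$. Take $\rho_0=0$.

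Fix $q\geq1$. Let $p$ be maximal with $\eta(p)\leq q$. Then $r:=q-p$ is positive and $\eta(p+1)\geq p+1+r$. Let $J$ be the maximal interval of $\{j\mid\eta(j)\geq j+r\}$ that contains $p+1$. Let $p'$ be its last element, and set $q':=p'+r$. The matrix $A$ and the inclusion induce maps
$$\bar A,\ \bar\iota:W_{p'}/W_p\to W_{q'}/W_q.$$
As $\eta(p)\leq q$, the map $\bar A$ is a diagonal block of a block triangular matrix with determinant $\delta_{r,J}$. It is thus invertible over $O$. Set $\rho:=\rho_p\cdots\rho_{q-1}:W_q\to W_p$. We look for a retraction $\tau:W_{q'}\to W_q$ such that
\begin{equation}
\label{fixed}
\tau A=A\rho\tau\quad\text{on }W_{p'}.
\end{equation}
This holds automatically on $W_p$. Write $\tau=\tau_0+Y$, where $\tau_0$ is the coordinate projection and $Y\in\Hom(W_{q'}/W_q,W_q)$. Then \eqref{fixed} reads
$$Y-\Phi(Y)=(A\rho\tau_0-\tau_0A)\bar A^{-1},\qquad\text{where }\Phi(Y):=A\rho\,Y\,\bar\iota\bar A^{-1}.$$
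The entries of $\bar A^{-1}$ have degrees $\geq q+1$. The matrices $A\rho$ and $\tau_0A$ only involve the first $q$ rows of $A$, whose entries have degrees $\geq-q$. So both $\Phi$ and the right-hand side have entries in $\Sigma^{-1}O_{>0}$.

The definition of $\Phi$ is $B$-equivariant. Hence $\det(1-\Phi)$ is a $B$-invariant element of $1+\Sigma^{-1}O_{>0}$, that is, a quotient of two elements of $\Sigma$. It follows that \eqref{fixed} has a unique solution $\tau$, and that its entries lie in $\Sigma^{-1}O_{\geq0}$. By uniqueness, $\tau$ is equivariant. We set $\rho_q:=\tau|_{W_{q+1}}$, which completes the induction.

Let $R\in\Sigma$ be a common denominator for the $\rho_q$, and let $X'\subset X_\eta\setminus D$ be the locus where $R\neq0$. Over $X'$, the $\rho_q$ split the universal flag as a sum of line bundles. Such a splitting is a section of $M^\circ_{\delta R}/T\to X'$, where $T\subset B$ is the diagonal torus. Therefore $X'$ is isomorphic to a closed subvariety of the affine variety $M^\circ_{\delta R}/T$.
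\end{proof}

\subsection{The log Fano property}

\begin{prop}
\label{propFano}
The variety $X_\eta$ is log Fano.
\end{prop}

\begin{proof}
Choose $R$ as in Proposition \ref{propsplit}. A log canonical place $E$ of $(X_\eta,D)$ pulls back to a log canonical place $v$ of $(M,\{\delta=0\})$. The action of $\G_m$ defined by our grading preserves the latter pair. On an equivariant log resolution, $v$ is a monomial valuation in the boundary components, so it is $\G_m$-invariant. Consequently, $v(R)$ is the minimum of the valuations of the homogeneous components of $R$. One of these components is $1$, so $\ord_E(R)\leq0$. We conclude by Lemma \ref{lemlc} and Lemma \ref{lemcrit} below.
\end{proof}

\begin{lem}
\label{lemcrit}
Let $(X,D)$ be a log canonical pair with $X$ smooth projective and $K_X+D\sim0$. Set $Y:=X\setminus D$. Let $R\in\cO(Y)$ be a nonzero function such that $Y_R$ is affine and $\ord_E(R)\leq0$ for all log canonical places $E$. Then $X$ is log Fano.
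\end{lem}

\begin{proof}
Choose $f_0=1,f_1,\dots,f_s\in\cO(Y)$ that generate $\cO(Y_R)$ together with $1/R$, and take $f_1=R$. A log canonical place $E$ has no center on the affine variety $Y_R$, and $\ord_E(1/R)\geq0$. So $\ord_E(f_i)<0$ for some $i$.

Let $\mu:\widetilde X\to X$ be a log resolution of $(X,D)$ on which $[f_0:\dots:f_s]$ is a morphism. Write $K_{\widetilde X}+\widetilde D=\mu^*(K_X+D)$. Let $A$ be the smallest divisor on $\widetilde X$ with $\mathrm{div}(f_i)+A\geq0$ for all $i$. It is effective, base point free and big. Its support contains all the components of $\widetilde D$ of coefficient $1$, and $\mu_*A$ is supported on $D$.

Take $A'\in|A|$ general and $0<\epsilon\ll1$ rational. The divisor $\widetilde D+\epsilon(A'-A)$ is $\Q$-linearly equivalent to $-K_{\widetilde X}$, has simple normal crossings support, and has coefficients $<1$. Its image $\Delta$ in $X$ is $\geq\epsilon\mu_*A'$. So $(X,\Delta)$ is klt, with $\Delta$ big and $K_X+\Delta\sim_\Q0$.
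\end{proof}

\subsection{Proof of Theorem \ref{thFano}}

We may assume that $h\neq0$. Any $I\in\Hilb^h_{1,b}$ can be written $I=fI'$ with $I'$ of finite colength. The degree $d$ of $f$ depends only on $h$: it is the derivative at $t=1$ of $(1-t)(1-t^b)\sum_mh(m)t^m$. So $\Hilb^h_{1,b}$ is the image of some $\P(S_d)\times\Hilb^{h'}_{1,b}$, and we are reduced to the case of finite colength.

Choose $N\geq1$ such that $h(m)=\dim S_m$ for $m\geq b(N-1)$. Setting $x=1$ and $y=z$ identifies $S_m$ with $k[z]_{\leq m/b}$. A homogeneous ideal is then an increasing sequence of subspaces $I_m\subset S_m$ with $zI_m\subset I_{m+b}$. For $1\leq j\leq N$, let $m_j$ be minimal with $h(m_j)\geq j$, and set $\eta(j):=h(m_j+b)$. This function is nondecreasing and $\eta(j)\leq N+1$. Moreover $\eta(j)>j$, since no nonzero finite-dimensional subspace of $k[z]$ is stable under $z$.

Given $W_\bullet\in X_\eta$, set $I_m:=W_{h(m)}$ for $m<b(N+1)$, and $I_m:=S_m$ otherwise. Then $zI_m\subset I_{m+b}$, and $I_m=S_m$ for $m\geq b(N-1)$. By descending induction, $I_m\subset S_m$ for all $m$. This defines a morphism $X_\eta\to\Hilb^h_{1,b}$. It is surjective, because any complete flag refining the $I_m$ satisfies $zW_j\subset zI_{m_j}\subset W_{\eta(j)}$. The theorem now follows from Proposition \ref{propFano}.\qed

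\section{The case where both weights are at least \texorpdfstring{$2$}{2}}
\label{secwild}

In this section, the characteristic of $k$ is arbitrary.

\begin{thm}
\label{thwild}
If $a,b\geq2$, some nonempty $\Hilb^h_{a,b}$ is not a Mori dream space.
\end{thm}

As $a$ and $b$ are coprime, we may assume that $a\geq2$ and $b\geq3$.

\subsection{The variety \texorpdfstring{$Z$}{Z}}

Use coordinates $(c_j,s_j,s_j^*)_{j\in\Z/4}$ on $\G_m^4\times\A^8$, and set $Q_j:=s_{j+1}^2+c_js_{j-1}^2$. Let $Z$ be the locally closed subvariety defined by
\begin{equation}
\label{defZ}
s_js_j^*=Q_j\quad\text{and}\quad(s_j,s_{j+1})\neq(0,0)\qquad\text{for all }j.
\end{equation}
It is covered by $\{s_0s_2\neq0\}$ and $\{s_1s_3\neq0\}$. Solving for $s_0^*,s_2^*,c_1,c_3$ shows that the first set is open in $\A^8$, and likewise for the second. So $Z$ is smooth and irreducible. The locus where all the $s_j$ are nonzero is a torus, whose complement consists of the four irreducible divisors $\{s_j=0\}$. The units of $Z$ are therefore the scalar multiples of Laurent monomials in the $c_j$.

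\begin{lem}
\label{lemZ}
The $k$-algebra $\cO(Z)$ is not finitely generated.
\end{lem}

\begin{proof}
Set $K:=k(c_0,\dots,c_3)$ and $\mathcal R:=\cO(Z)\otimes_{k[c^{\pm1}]}K$. Up to codimension $2$, the variety $Z$ is the union of the four affine open subsets where three of the $s_j$ are invertible. So $\mathcal R$ consists of those $f\in K[s^{\pm1}]$ in which the coefficient of $s_j^{-i}$ is divisible by $Q_j^i$, for all $j$ and all $i>0$. Give $s_0,s_2$ degree $(1,0)$ and $s_1,s_3$ degree $(0,1)$.

Let $f\in\mathcal R_{(0,0)}$ be nonzero, with a pole of order $n_j\in\Z$ along $s_j=0$. One has $n_j+n_{j+2}\geq0$. The coefficient of $s_j^{-n_j}$ is $s_{j+2}^{n_j}$ times a Laurent polynomial in $s_{j+1}/s_{j-1}$ with exponents in $[-n_{j+1},n_{j-1}]$. Hence $2n_j\leq n_{j-1}+n_{j+1}$ for all $j$, and the $n_j$ have a common value $n\geq0$. The coefficient of $s_j^{-n}$ is then $\kappa_j(s_{j+2}Q_j/s_{j-1}s_{j+1})^n$ with $\kappa_j\in K^*$. Computing in two ways the coefficient of $(s_{j+2}s_{j+3}/s_js_{j+1})^n$ gives $\kappa_{j+1}=c_j^n\kappa_j$. Thus $(c_0c_1c_2c_3)^n=1$ and $n=0$. This proves that $\mathcal R_{(0,0)}=K$.

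The quotients by $(s_0s_1s_2s_3)^n$ of polynomials of degree $(2n+1,2n)$ form a space of dimension $(2n+2)(2n+1)$. Belonging to $\mathcal R$ imposes at most $4\sum_{i=1}^n2i=4n(n+1)$ linear conditions on them. So $\dim_K\mathcal R_{(1,0)}\geq2n+2$ for all $n$. If $\mathcal R$ were finitely generated over $K$, its graded pieces would be finite over $\mathcal R_{(0,0)}=K$, a contradiction.
\end{proof}

\subsection{Polygons}

Fix a vector space $E$ of dimension $4$. A \emph{polygon} over a variety $X$ consists of an automorphism $g$ of $E\otimes\cO_X$ and, for $j\in\Z$, of subbundles $\ell_j,\ell'_j$ of rank $1$, $\Lambda_j,\Lambda'_j$ of rank $2$ and $H_j,H'_j$ of rank $3$. We require that $g$ shift all indices by $4$, and that
\begin{equation}
\label{polygon}
\ell_{j-1},\ell'_j,\ell_j\subset\Lambda_j\subset H_{j-1},H'_j,H_j\qquad\text{and}\qquad\ell_j\subset\Lambda'_j\subset H_j.
\end{equation}

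\begin{prop}
\label{proppolygon}
There is a polygon $\cP_0$ over $Z$, whose automorphism $g_0$ is constant with distinct eigenvalues, with the following property. Let $\cP$ be a polygon over an integral variety $X$, and let $\iota:Z\to X$ be such that $\iota^*\cP=\cP_0$. Then $\cO(Z)$ is a quotient of $\cO(T)$ for some torus torsor $T$ over an open subset of $X$.
\end{prop}

\begin{proof}
We first construct $\cP_0$. Write $E=E'\oplus E''$ as a sum of two planes, each with an area form $\la\,,\ra$. Choose $\gamma\in\SL(E')\times\SL(E'')$ general and set $g_0:=\gamma^4$. Choose vectors $e_j=\gamma^je_0\in E'$ and $f_j=\gamma^jf_0\in E''$ with $\la e_j,e_{j+1}\ra=\la f_j,f_{j+1}\ra=1$. Then $e_{j-1}+e_{j+1}=\lambda e_j$ for some $\lambda\in k$. The sections
$$u_j:=s_{j+1}e_j+s_je_{j+1}\qquad\text{and}\qquad w_j:=s_{j+1}f_j+s_jf_{j+1}$$
vanish nowhere on $Z$. Define $B_j\in\Hom(E',E'')\otimes\cO(Z)$ by
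$$B_je_j=c_jw_{j-1}-w_j,\qquad B_je_{j+1}=s_j^*f_j+c_js_{j-1}f_{j-1}+s_{j+1}f_{j+1}+\lambda c_jw_{j-1}.$$
Setting $t_j:=s_{j-1}+\lambda s_j+s_{j+1}$ and using \eqref{defZ}, one computes that
\begin{equation}
\label{identities}
u_{j-1}+u_j=t_je_j,\qquad B_ju_j=c_jt_jw_{j-1},\qquad\la f_j,B_je\ra=\la u_j-c_ju_{j-1},e\ra
\end{equation}
for all $e\in E'$. As $g_0$ has no common eigenvalue on $E'$ and $E''$, there are unique $A_j\in\Hom(E',E'')\otimes\cO(Z)$ with $A_j-A_{j-1}=B_j$ and $A_{j+4}=g_0A_jg_0^{-1}$. For $e\in E'$ and $f\in E''$, set
\begin{align*}
v_j&:=u_j+A_ju_j,\\
v'_j&:=e_j+A_je_j+w_j=e_j+A_{j-1}e_j+c_jw_{j-1},\\
\xi_j(e+f)&:=\la f_j,f-A_je\ra+\la u_j,e\ra=\la f_j,f-A_{j-1}e\ra+c_j\la u_{j-1},e\ra.
\end{align*}
By \eqref{identities}, one has $v_{j-1}+v_j=t_jv'_j$. Also, $\xi_j(v_j)=\xi_j(v'_j)=0$. We let $\ell_j$ and $\ell'_j$ be spanned by $v_j$ and $v'_j$, and $\Lambda'_j$ be the graph of $A_j$. We set $\Lambda_j:=\ell_j+\ell'_j$, $H_j:=\Lambda'_j+\cO_Zw_j$ and $H'_j:=\ker\xi_j$. The two formulas for $v'_j$ show that it lies in $H_j$ and $H_{j-1}$, and nowhere in $\Lambda'_j$ or $\Lambda'_{j-1}$. So we have defined a polygon $\cP_0$. The two formulas for $\xi_j$ show that its restrictions to $\Lambda'_j$ and $\Lambda'_{j-1}$ vanish nowhere.

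Now let $(X,\cP,\iota)$ be as in the statement. Set $E''_{j+4i}:=g^iE''$ for $0\leq j<4$ and $i\in\Z$. The following open conditions hold along $\iota(Z)$. After shrinking $X$, they hold at all points.
\begin{enumerate}[label=(\alph*)]
\item One has $\ell'_j\neq\ell_{j-1},\ell_j$ and $\Lambda_j\neq\Lambda'_{j-1},\Lambda'_j$ and $H'_j\neq H_{j-1},H_j$.
\item The plane $\Lambda'_j$ is complementary to $E''_j$ and to $E''_{j+1}$.
\item The projections to $\Lambda'_j$ of $\ell'_j$ along $E''_j$ and of $\ell'_{j+1}$ along $E''_{j+1}$ span $\Lambda'_j$.
\item The spaces $H'_j\cap E''_j$ and $H'_{j+1}\cap E''_{j+1}$ are lines, and they span $E/\Lambda'_j$.
\end{enumerate}
Let $T\to X$ be the torsor of generators $v_j,v'_j,w_j,w'_j$ of the line bundles $\ell_j$, $\ell'_j$, $H_j/\Lambda'_j$ and $H'_j\cap E''_j$, for $0\leq j<4$. The formulas above, with $w'_j=f_j$, lift $\iota$ to a morphism $\iota:Z\to T$. For $0\leq j<4$, define
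$$\sigma_j:=\det\nolimits_{E/E''_j}(v'_j,v_j)\in\cO(T),$$
using the area form of $E'$. Then $\iota^*\sigma_j=\la e_j,u_j\ra=s_j$. Extend all these data to $j\in\Z$ using $g$, so that $\sigma_{j+4}=\sigma_j$. In what follows, each occurrence of $\epsilon$ stands for some unit on $T$.

By (a), both $v'_j\wedge v_j$ and $v'_j\wedge v_{j-1}$ generate $\det\Lambda_j$. So $\sigma_j$ is an equation of the degeneracy divisor of $\Lambda_j\to E/E''_j$. This is also the degeneracy divisor of $E''_j\to E/\Lambda_j$, and $\Lambda_j=H'_j\cap H_j=H'_j\cap H_{j-1}$ by (a). Let $\bar v'_j,\bar v'_{j+1}$ be the basis of $\Lambda'_j$ given by (c). Expanding $v_j$ in this basis and $w_j$ in the basis given by (d), and taking determinants with the basis vectors, we get
\begin{equation}
\label{expand}
v_j=\epsilon\sigma_{j+1}\bar v'_j+\epsilon\sigma_j\bar v'_{j+1}\ \text{ in }\Lambda'_j,\qquad
w_j=\epsilon\sigma_{j+1}w'_j+\epsilon\sigma_jw'_{j+1}\ \text{ in }E/\Lambda'_j.
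\end{equation}
In particular, $\sigma_j$ and $\sigma_{j+1}$ have no common zero. By (a), the vector $v'_j$ generates $H_j/\Lambda'_j$. So $v'_j-\bar v'_j$ is the lift of $\epsilon w_j$ to $E''_j$. Reducing \eqref{expand} modulo $\sigma_j$ now gives
$$v'_j\wedge v_j\equiv\epsilon\sigma_{j+1}^2\,v'_j\wedge w'_j\pmod{\sigma_j}.$$
The same computation with $\Lambda'_{j-1}$ gives $v'_j\wedge v_{j-1}\equiv\epsilon\sigma_{j-1}^2\,v'_j\wedge w'_j$ modulo $\sigma_j$. The two left-hand sides differ by a unit on $T$, and $v'_j\wedge w'_j$ vanishes nowhere. Hence
$$\sigma_j\sigma_j^*=\sigma_{j+1}^2+\gamma_j\sigma_{j-1}^2$$
for some $\sigma_j^*\in\cO(T)$ and some unit $\gamma_j\in\cO(T)^*$, for each $j\in\Z/4$.

The functions $(\gamma_j,\sigma_j,\sigma_j^*)$ define a morphism $\pi:T\to Z$. The unit $\iota^*\gamma_j$ is a function of $c_0,\dots,c_3$, and it agrees with $c_j$ on the divisor $\{s_j=0\}$, which dominates $\G_m^4$. So $\iota^*\gamma_j=c_j$, and therefore $\iota^*\sigma_j^*=s_j^*$. We conclude that $\pi\circ\iota=\mathrm{Id}_Z$, so that $\iota^*:\cO(T)\to\cO(Z)$ is surjective.
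\end{proof}

\subsection{From polygons to ideals}

\begin{prop}
\label{propideals}
There exist a function $h$, an open subset $X\subset\Hilb^h_{a,b}$, a morphism $\iota:Z\to X$ and a polygon $\cP$ over $X$ such that $\iota^*\cP=\cP_0$.
\end{prop}

\begin{proof}
\emph{Step 1: an array of subbundles.}
Using the subbundles of $\cP_0$, consider for $0\leq j<4$ the twelve \emph{patterns}
$$\begin{array}{rlrlrl}
1.&(0,0,0,\Lambda_j)&5.&(0,0,\Lambda_j,E)&9.&(\ell_j,\Lambda'_j,H_j,E)\\
2.&(0,0,\ell'_j,\Lambda_j)&6.&(0,\ell_j,\Lambda_j,E)&10.&(\ell_j,H_j,H_j,E)\\
3.&(0,0,\Lambda_j,\Lambda_j)&7.&(0,\ell_j,H_j,E)&11.&(\ell_j,H_j,E,E)\\
4.&(0,0,\Lambda_j,H'_j)&8.&(\ell_j,\ell_j,H_j,E)&12.&(\Lambda_{j+1},H_j,E,E).
\end{array}$$
Place them in the columns $-3j-3,\dots,-3j$, and extend them by $0$ to the left and by $E$ to the right. List them for $j=0,1,2,3$ in turn, and add pattern $1$ for $j=4$. In this list of $49$ patterns, each one is obtained from the previous one by enlarging a single entry.

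Choose $n\gg0$ and cut $\{1,\dots,an-1\}$ into $49$ consecutive intervals, each of length at least $100a$. For $q$ in the $i$-th interval, let $(E_{p,q})_{p\in\Z}$ be the $i$-th pattern. Set $r:=bn-12$. Let $E_{p,0}$ be $0$ for $p<0$, be $\Lambda_0$ for $0\leq p\leq r$, and be $E$ for $p>r$. Extend the array to $\Z^2$ by the rule $E_{p-bn,q+an}=g_0E_{p,q}$. The only nontrivial entry of row $-1$ is then $\Lambda_0$, in column $r$. The array is increasing in both $p$ and $q$, and $E_{p,q}=0$ if $ap+bq<0$.

\smallskip
\emph{Step 2: the morphism $\iota$.}
Let $\chi$ be the characteristic polynomial of $g_0$. Set $F(z):=\chi(z^n)$ and $U:=k[z]/(F)$. Since $g_0$ has distinct eigenvalues, we can identify $(E,g_0)$ with $(k[z^n]/(F),z^n)$, so that $U=\bigoplus_{i\bmod n}z^iE$. Define
$$U_{p,q}:=\bigoplus_{i\bmod n}z^iE_{p+bi,\,q-ai}\subset U\otimes\cO_Z.$$
This array is increasing, satisfies $U_{p-b,q+a}=zU_{p,q}$, and vanishes for $ap+bq<0$.

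Set $z:=x^b/y^a$. Choose a monomial $\mu\in S$ of degree $m_0\gg0$. For $m=m_0+ap+bq$, let $I_m\subset S_m\otimes\cO_Z$ be the inverse image of $U_{p,q}$ by $f\mapsto f/(\mu x^py^q)\bmod F$. It depends only on $m$. The $I_m$ form an ideal containing $y^{4an}F(z)$, and the quotient of $I$ by this form has graded pieces the $U_{p,q}$. We thus get a morphism $\iota:Z\to\Hilb^h_{a,b}$, for some $h$.

On a neighborhood $X$ of $\iota(Z)$, the universal ideal has a unique equation of degree $4abn$ of the form $y^{4an}\mathcal F(z)$, where $\mathcal F$ is monic of degree $4n$ and $\mathcal F(0)$ is invertible. Reversing the construction gives an increasing array of subbundles $\cU_{p,q}\subset\cO_X[z]/(\mathcal F)$, with $\cU_{p-b,q+a}=z\,\cU_{p,q}$ and $\iota^*\cU_{p,q}=U_{p,q}$. We identify $\cO_X[z]/(\mathcal F)$ with $U\otimes\cO_X$ by means of the basis $1,\dots,z^{4n-1}$.

It remains to extract a polygon from the $\cU_{p,q}$. A map of vector bundles that is invertible along $\iota(Z)$ is invertible on a neighborhood of it, and we shrink $X$ accordingly without further comment.

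\smallskip
\emph{Step 3: transport along the columns.}
Mark one row $q$ in each of the $49$ intervals, within distance $1$ of its middle and not divisible by $a$. For such a row, define
$$[A]_l:=z^lA\oplus\bigoplus_{l<i<q/a}z^iE.$$
The nontrivial entries of a pattern fill at most $3\leq b$ consecutive columns, and the patterns change at most once every $100a$ rows. Taking $q/a-n<i<q/a$ in the definition of $U_{p,q}$ therefore shows the following.
\begin{itemize}
\item If column $p$ of the pattern holds a nontrivial entry $A$, then $U_{p-bl,q}=[A]_l$ for $|l|\leq1$.
\item If columns $p$ and $p+b$ hold $0$ and $E$, then $U_{p,q}=[0]_0$ and $U_{p+b,q}=[E]_0$.
\end{itemize}
We say that these symbols \emph{occur} in row $q$. The symbols $[0]_0$ and $[E]_0$ occur for all patterns, except possibly $8$, $9$ and $10$. A symbol occurring in row $q$ determines a bundle $\cU_{p,q}$ on $X$. This bundle does not depend on the column $p$ where the symbol occurs, as nested subbundles of the same rank are equal.

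Only one entry changes between consecutive marked rows $q<q'$. So a symbol occurring in both rows occurs in a common column. Given two such symbols, in columns $p<p'$, the natural map
$$\cU_{p',q}/\cU_{p,q}\to\cU_{p',q'}/\cU_{p,q'}$$
is the identity along $\iota(Z)$, hence an isomorphism. We call it \emph{transport}. It respects the subbundles given by the symbols that occur in both rows, and an enlarged entry gives rise to an inclusion.

Transport the quotient $[E]_0/[0]_0$ from pattern $11$ of round $j-1$ to pattern $7$ of round $j$. For $j=0$, start at the first pattern, and for $j=4$, stop at the last one. We get rank $4$ bundles $\cE_0,\dots,\cE_4$ on $X$ that restrict to $E\otimes\cO_Z$. The bundle $\cE_j$ has a subbundle $\Lambda_j$. It also has subbundles $\ell_{j-1},H_{j-1}$ if $j>0$, and $\ell'_j,H'_j,\ell_j,H_j$ if $j<4$. They satisfy the inclusions on the left of \eqref{polygon}.

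\smallskip
\emph{Step 4: identifying $\cE_j$ and $\cE_{j+1}$.}
Fix $0\leq j<4$. Transport $[\ell_j]_{-1}/[H_j]_1$ from patterns $8$ to $11$ back to the marked row $q$ of pattern $7$, and lift its subbundles to $U\otimes\cO_X$. We obtain subbundles
$$\cK,\cK_1\subset[\ell_j]_0\subset[\Lambda'_j]_0\subset[H_j]_0\subset\cK^+,\cK_1^+$$
with $\cK^+/\cK=\cE_j$ and $\cK_1^+/\cK_1=\cE_{j+1}$. Along $\iota(Z)$, both $\cK$ and $\cK_1$ equal the constant subspace $[0]_0$, and both $\cK^+$ and $\cK_1^+$ equal $[E]_0$. Let $C:=\bigoplus_{q/a-n<i\leq0}z^iE$, which is a complement of $[0]_0$ in $U$. Let $\mathrm{pr}:C\to E$ be the projection to the summand $i=0$. We get isomorphisms
$$\cE_j\simeq\cK^+\cap C\xrightarrow{\ \mathrm{pr}\ }E\otimes\cO_X\xleftarrow{\ \mathrm{pr}\ }\cK_1^+\cap C\simeq\cE_{j+1},$$
which are the identity along $\iota(Z)$. A subbundle $\cL$ between $[\ell_j]_0$ and $[H_j]_0$ has image $\mathrm{pr}(\cL\cap C)$ from both sides. So we have identified $\cE_j$ with $\cE_{j+1}$ compatibly with $\ell_j$ and $H_j$, and we have found a subbundle $\Lambda'_j$ between these two.

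\smallskip
\emph{Step 5: closing the polygon.}
Let $q_0$ be the first marked row and let $q_1+an$ be the last one. Consider the natural maps
$$\cE_0=\frac{\cU_{1,q_0}}{\cU_{-1,q_0}}\longleftarrow\frac{\cU_{1,1}}{\cU_{-1,-1}}\longrightarrow\frac{\cU_{r+1,1}}{\cU_{r-1,-1}}\longleftarrow\frac{\cU_{r+1,q_1}}{\cU_{r-1,q_1}}\xrightarrow{\ z^n\ }\cE_4.$$
Because $a\geq2$, the rows $\pm1-ai$ are negative for $i>0$ and positive for $i<0$. It follows that, for $0<|i|\leq n/2$, the $i$-th summands of $U_{1,1}$ and $U_{-1,-1}$ vanish, and those of $U_{r+1,1}$ and $U_{r-1,-1}$ equal $z^iE$. So, along $\iota(Z)$, all five terms are $E$, the first three maps are the identity, and the last one is $g_0$. We get an isomorphism $\cE_0\to\cE_4$ that restricts to $g_0$. It sends $\Lambda_0$ to $\Lambda_4$, since the bundles
$$\cU_{0,q_0}\supset\cU_{0,0}\subset\cU_{r,0}\supset\cU_{r,q_1}$$
define rank $2$ subbundles of the first four terms.

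Finally, trivialize $\cE_0$ as in Step 4, and use Step 4 to identify all the $\cE_j$ with $E\otimes\cO_X$. The isomorphism $\cE_0\to\cE_4$ becomes an automorphism $g$. Extending the indices by means of $g$ yields a polygon $\cP$ with $\iota^*\cP=\cP_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thwild}}

By Propositions \ref{proppolygon} and \ref{propideals}, the algebra $\cO(Z)$ is a quotient of $\cO(T)$, where $T$ is a torus torsor over an open subset of some $\Hilb^h_{a,b}$. By Lemma \ref{lemZ}, the algebra $\cO(T)$ is not finitely generated. We conclude by Lemma \ref{lemopen}.\qed

\section{The Cox ring of \texorpdfstring{$\whP_{d,e}$}{hatPde}}
\label{secCox}

In this section, the field $k$ is arbitrary and $1\leq d<e$.

\subsection{Generators of the invariants}

For $1\leq u<d$, let $\nu_u$ be the order of vanishing at the generic point of the locus in $V_d\times V_e$ where $\deg\gcd(F,G)\geq d-u$. The elements of $\cS_i$ are invariant under $G\mapsto G+HF$. They have bidegree $(e-d+i,i)$ if $i\geq1$, and $(1,0)$ if $i=0$.

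\begin{thm}
\label{thgen}
One has $\nu_u\geq i-u$ on $\cS_i$. Every nonzero bihomogeneous invariant $\Phi$ is a sum of elements of products $\cS_0^{\alpha_0}\cdots\cS_d^{\alpha_d}$ of the same bidegree, each of which satisfies $\sum_{i>u}(i-u)\alpha_i\geq\nu_u(\Phi)$ for all $u$.
\end{thm}

\begin{proof}
We may assume $k$ algebraically closed. Write $F=\prod_{i=1}^d[p_i,\cdot\,]$, where $p_i\in k^2$ and $[\,,]$ is the determinant. When the $p_i$ are pairwise independent, the $y_i:=G(p_i)$ are coordinates on $V_e/FV_{e-d}$. If $\Phi$ has bidegree $(l,m)$, we can thus write
$$\Phi=\sum_{m_1+\dots+m_d=m}c_{\mathbf m}(p)\,y^{\mathbf m}.$$
Here $c_{\mathbf m}$ is homogeneous of degree $l-em_i$ in $p_i$, and it is regular away from the divisors $[p_i,p_j]=0$. Let $\mathbf m$ be the lexicographically largest exponent with $c_{\mathbf m}\neq0$. By symmetry, $m_1\geq\dots\geq m_d$.

We claim that
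$$\tilde c:=c_{\mathbf m}\prod_{i<j}[p_i,p_j]^{m_i-m_j}$$
is a polynomial. Fix $i<j$, and let $O$ be the local ring of the divisor $t:=[p_i,p_j]=0$. Choose $\epsilon\in O^*$ with $p_j\equiv\epsilon p_i$ modulo $t$. Over $O$, coordinates on $V_e/FV_{e-d}$ are given by the $y_s$ for $s\neq j$ and by $y':=(y_j-\epsilon^ey_i)/t$. So the coefficient of $\prod_{s\neq i,j}y_s^{m_s}$ in $\Phi$ is a form of degree $m_i+m_j$ in $O[y_i,y']$. By symmetry and maximality of $\mathbf m$, it is divisible by $(y_iy_j)^{m_j}$. By Gauss's lemma, the quotient is a form of degree $m_i-m_j$ in $O[y_i,y']$. Its coefficient of $y_i^{m_i-m_j}$ in the variables $y_i,y_j$ is $c_{\mathbf m}$, which therefore has a pole of order at most $m_i-m_j$. This proves the claim.

The polynomial $\tilde c$ is invariant under the stabilizer of $\mathbf m$ in $\mathfrak S_d$. Its degree in $p_i$ is $n_i:=l-em_i+\sum_j|m_i-m_j|$. Set $\alpha_i:=m_i-m_{i+1}$ for $1\leq i\leq d$, with $m_{d+1}:=0$, and $\alpha_0:=n_1\geq0$. Then
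\begin{equation}
\label{degrees}
l=\alpha_0+\sum_{i\geq1}(e-d+i)\alpha_i\qquad\text{and}\qquad n_{i+1}-n_i=(e-d+2i)\alpha_i\ \text{ for }1\leq i<d.
\end{equation}
In particular, the product $\prod_i\cS_i^{\alpha_i}$ has bidegree $(l,m)$.

For $i\geq1$, the space $\cS_i$ is spanned by the determinants obtained by adding to \eqref{Sylvester} columns $Q_1,\dots,Q_{d-i}\in V_{e+i-1}$. Let $J_1,\dots,J_i$ be the monomial basis of $V_{i-1}$. Evaluating at the $p_s$ shows that such a determinant equals
$$\pm\det\big(y_sJ_1(p_s),\dots,y_sJ_i(p_s),Q_1(p_s),\dots,Q_{d-i}(p_s)\big)_{1\leq s\leq d}\Big/\prod_{s<s'}[p_s,p_{s'}].$$
It only involves squarefree monomials of degree $i$ in the $y_s$, the largest being $y_1\cdots y_i$. By Laplace expansion, the associated polynomial $\tilde c$ is $\pm\det(Q_t(p_s))_{s>i}/\prod_{i<s<s'}[p_s,p_{s'}]$. When the $Q_t$ are monomials, these are Schur polynomials. They span the space $\cT_i$ of symmetric polynomials in $p_{i+1},\dots,p_d$ of degree $e-d+2i$ in each. Similarly, $\cS_0$ gives the space $\cT_0$ of multilinear symmetric polynomials in $p_1,\dots,p_d$.

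By Lemma \ref{lemmult} below, $\tilde c\in\prod_i\cT_i^{\alpha_i}$. Since the formation of $\tilde c$ is multiplicative, there is a $\Psi\in\prod_i\cS_i^{\alpha_i}$ with the same leading term as $\Phi$.

Near its generic point, the locus defining $\nu_u$ is given by $y_{u+1}=\dots=y_d=0$ for a suitable ordering of the roots. It follows that $\nu_u\geq i-u$ on $\cS_i$, and that
$$\nu_u(\Phi)\leq m_{u+1}+\dots+m_d=\sum_{i>u}(i-u)\alpha_i\leq\nu_u(\Psi).$$
So $\nu_u(\Phi-\Psi)\geq\nu_u(\Phi)$, and we conclude by induction on $\mathbf m$.
\end{proof}

The proof relied on the next lemma, in which we keep its notation.

\begin{lem}
\label{lemmult}
The product $\prod_i\cT_i^{\alpha_i}$ contains all polynomials of degree $n_i$ in $p_i$ that are invariant under the stabilizer of $\mathbf m$.
\end{lem}

\begin{proof}
Let $d_1<\dots<d_{s-1}$ be the indices $0<i<d$ with $\alpha_i>0$, and set $d_0:=0$ and $d_s:=d$. The polynomials in question are the sections of $\cO(N_1,\dots,N_s)$ on $\Pi:=\prod_{t=1}^sP_{d_t-d_{t-1}}$, where $N_t:=n_{d_t}$. By \eqref{degrees}, one has $N_{t+1}-N_t\geq d_t$. The multiplication map $\Pi\to P_d$ is finite, and pulls $\cO(1)$ back to $\cO(1,\dots,1)$.

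We check that the pushforward to $P_d$ of $\cL:=\cO(0,N_2-N_1,\dots,N_s-N_1)$ is $0$-regular. Suppose that $H^i(\Pi,\cL(-i,\dots,-i))\neq0$ with $i>0$. The factors on which the degree is negative are the first $t$ ones, for some $t\geq1$. The K\"unneth formula forces $i=d_t$ and $N_t-N_1-d_t<-(d_t-d_{t-1})$. This contradicts $N_t-N_1\geq d_{t-1}$.

By Castelnuovo--Mumford regularity, $H^0(\cO(N_1,\dots,N_s))=\cT_0^{N_1}\cdot H^0(\cL)$. The sections of $\cL$ do not involve the first factor of $\Pi$, so the argument can be repeated on the remaining factors. Our space is therefore the product, over $0\leq t<s$, of the spaces of symmetric polynomials in $p_{d_t+1},\dots,p_d$ of degree $N_{t+1}-N_t$ in each, where $N_0:=0$. By \eqref{degrees}, these spaces are the $\cT_{d_t}^{\alpha_{d_t}}$, since the section ring of a line bundle $\cO(N)$ with $N>0$ on a projective space is generated in degree $1$.
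\end{proof}

\subsection{Generators of the Cox ring}

Assume that $d\geq2$. The sections of $\cO_{P_{d,e}}(l,m)$ are the invariants of bidegree $(l,m)$ \cite[\S6.2]{Benoist}. The smooth variety $\whP_{d,e}$ is obtained by blowing up in turn the strict transforms of the loci $\{\deg\gcd(F,G)\geq d-u\}$ for $1\leq u<d$ \cite[Theorem 3.1]{Benoist}. Its $u$-th exceptional divisor $\whE^u$ thus has valuation $\nu_u$. By Theorem \ref{thgen}, we can view $\cS_i$ for $i\geq1$ as a space of sections of $\cO(e-d+i,i)(-\sum_{u<i}(i-u)\whE^u)$, and $\cS_0$ as a space of sections of $\cO(1,0)$.

\begin{cor}
\label{corCox}
The ring $\Cox(\whP_{d,e})$ is generated by $\cS_0,\dots,\cS_{d-1}$ and by the canonical sections of the $\cO(\whE^u)$.
\end{cor}

\begin{proof}
Every line bundle on $\whP_{d,e}$ has the form $\cO(l,m)(-\sum_ur_u\whE^u)$. Its sections are the invariants $\Phi$ of bidegree $(l,m)$ with $\nu_u(\Phi)\geq r_u$ for all $u$. By Theorem \ref{thgen}, they are polynomials in the $\cS_i$ and in the canonical sections. The space $\cS_d$ can be omitted: it is spanned by the resultant, a multiple of $y_1\cdots y_d$ whose divisor on $\whP_{d,e}$ is exactly $\sum_u(d-u)\whE^u$, so it only contributes constants.
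\end{proof}

\section{Applications}

In this section, the field $k$ is algebraically closed of characteristic $0$.

\subsection{The varieties \texorpdfstring{$P_{d,e}$}{Pde} are log Fano}
\label{parpairs}

As $\whP_{d,e}$ is one of the $\Hilb^h_{1,1}$ and surjects onto $P_{d,e}$, Theorem \ref{thFano} has the following consequence.

\begin{cor}
\label{corpairs}
For all $1\leq d<e$, the varieties $\whP_{d,e}$ and $P_{d,e}$ are log Fano.
\end{cor}

\begin{rem}
A passing comment in \cite[\S1.5]{Benoist} suggests that $P_{d,e}$ is not log Fano in general, so here is a second verification, for $d\geq2$. One has $-K_{P_{d,e}}=\cO(e+2,d)$, and the resultant divisor $\Delta$ has class $\cO(e,d)$. The multiplicity $d-u$ of $\Delta$ along the $u$-th center equals the codimension of this center. By \cite[Theorem 3.1]{Benoist}, the pair $(P_{d,e},\Delta)$ is thus log canonical. Hence $(P_{d,e},(1-\epsilon)\Delta)$ is klt, and its anticanonical class $\cO(2+\epsilon e,\epsilon d)$ is ample for $0<\epsilon\ll1$.
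\end{rem}

\subsection{Invariants of several binary forms}

\begin{thm}
\label{thinv}
Fix $1\leq d_1<\dots<d_c$. Let $\mathbf N$ be the group of substitutions $F_i\mapsto F_i+\sum_{j<i}H_{ij}F_j$, with $H_{ij}\in V_{d_i-d_j}$, acting on $\mathbf V:=\prod_iV_{d_i}$. Then $\cO(\mathbf V)^{\mathbf N}$ is finitely generated.
\end{thm}

\begin{proof}
We argue by induction on $c$, the case $c=1$ being trivial. Let $s$ be the largest integer such that $\sum_i\dim V_{s-d_i}<\dim V_s$. If $F_i$ is a monomial, the exponents of $x$ in its multiples of degree $l$ form an interval, which can be any interval of $\dim V_{l-d_i}$ integers in $[0,l]$.

Suppose that $d_c>s$. Taking monomials shows that the multiples of general $F_1,\dots,F_{c-1}$ span a subspace of codimension at most $1$ in $V_{d_c}$. If the codimension is $0$, invariants do not depend on $F_c$. Otherwise, let $\phi$ be the linear form in $F_c$ that vanishes on this subspace and whose coefficients are coprime polynomials in $F_1,\dots,F_{c-1}$. It is unique up to a scalar, hence $\mathbf N$-invariant. By Gauss's lemma, $\cO(\mathbf V)^{\mathbf N}$ is the polynomial ring in $\phi$ over the invariants of $F_1,\dots,F_{c-1}$. In both cases, the induction hypothesis applies.

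Suppose that $d_c\leq s$. Let $\mathbf V^\circ\subset\mathbf V$ be the open subset where the map $\bigoplus_iV_{s-d_i}\to V_s$ defined by the $F_i$ is injective. By the choice of $s$, it contains a tuple of monomials $(F_i)$ such that $(xF_i/y)$ is also a tuple of monomials in $\mathbf V^\circ$. An equation of a divisorial component of $\mathbf V\setminus\mathbf V^\circ$ would be homogeneous in each $F_i$ and an eigenvector for the scaling of $x$. Being nonzero at both tuples, it would have total degree $0$. So $\mathbf V\setminus\mathbf V^\circ$ has codimension at least $2$.

The ideal $(F_1,\dots,F_c)+(x,y)^{s+1}$ defines a morphism $\mathbf V^\circ\to\Hilb^h_{1,1}$, where $h(l)=\sum_i\dim V_{l-d_i}$ for $l\leq s$. For any ideal $I\in\Hilb^h_{1,1}$ and $l\leq s$, one has
$$\dim(xI_{l-1}+yI_{l-1})\leq2h(l-1)-h(l-2)=h(l)-\#\{i\mid d_i=l\}.$$
The image of $\mathbf V^\circ$ is the open subset where equality holds for all $l\leq s$. Over it, the $I_{d_i}/(xI_{d_i-1}+yI_{d_i-1})$ are line bundles. Let $T$ be the torsor of their generators. The morphism $\mathbf V^\circ\to T$ has local sections, and its fibers are the $\mathbf N$-orbits. Therefore $\cO(\mathbf V)^{\mathbf N}=\cO(T)$, which is finitely generated by Theorem \ref{thFano} and Lemma \ref{lemopen}.
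\end{proof}

\end{document}
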